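\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hp}{\widehat{\mathfrak p}}
\newcommand{\hl}{\widehat{\mathfrak l}}
\newcommand{\hu}{\widehat{\mathfrak u}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}

\title[Irreducibility of generalized Imaginary Verma modules]
{A short proof of the irreducibility of generalized Imaginary Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guerrini, Kashuba, Morales, de Oliveira and Santos showed that, for any affine
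Kac-Moody algebra, parabolic induction from an infinite-dimensional Levi factor
takes irreducible weight tensor modules with nonzero central charge to
irreducible modules. We give a short proof, which consists of the computation of
one Poincar\'e--Birkhoff--Witt coefficient and one application of the Jacobson
density theorem. It treats twisted and untwisted algebras together and does not
use weight spaces of the inducing module.
\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}

Many of the known irreducible representations of affine Kac-Moody algebras are
obtained by parabolic induction. When the Levi factor is infinite-dimensional,
the induced modules are called \emph{generalized Imaginary Verma modules}. If the
central charge is nonzero, they are irreducible for a very large class of
irreducible inducing modules.

Induction from nonstandard Borel subalgebras goes back to \cite{JK85},
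\cite{Fut94}, \cite{Fut97}. Irreducibility at nonzero central charge was
established for pseudo parabolic subalgebras in \cite{FK09}, for diagonal modules
over the Heisenberg subalgebra in \cite{BBFK}, and for admissible tensor modules
in \cite{FK18}. The admissibility condition was removed in \cite{GKMOS}, and
tensor modules with a Whittaker factor were then treated in \cite{CF23}. The aim
of this note is to give a simpler proof of the main theorem of \cite{GKMOS}.

Let $\hg$ be an affine Kac-Moody algebra with Cartan subalgebra $H$, central
element $c$, degree derivation $d$ and Heisenberg subalgebra $G$. Let
$\hp=\hl\oplus\hu$ be a parabolic subalgebra whose Levi factor $\hl$ contains
$G$. One has $\hl=\hl^0+G^\perp$, where $\hl^0$ is generated by $H$ and the real
root spaces of $\hl$, and $G^\perp=G(\hl)^\perp$ is the Heisenberg algebra
orthogonal to the imaginary root spaces of $\hl^0$. A \emph{tensor module} is an
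$\hl$-module $V=M\otimes S$, where $M$ is an $\hl^0$-module, $S$ is a
$(G^\perp\oplus\C d)$-module, and $c$ acts on both by the same scalar $a$, the
\emph{central charge}. Letting $\hu$ act on $V$ by zero, we form
$$M_{\hp}(V)=U(\hg)\otimes_{U(\hp)}V.$$
We first determine the invariants of $\hu$ in this module.

\begin{theorem}\label{thm-1}
Let $V$ be a tensor module with nonzero central charge. Then every vector of
$M_{\hp}(V)$ annihilated by $\hu$ lies in $1\otimes V$.
\end{theorem}

For irreducible admissible tensor modules this is \cite[Theorem 2]{FK18}, and the
closing remark of that paper asks whether irreducibility can be dropped. The main
result follows from Theorem \ref{thm-1} in a few lines.

\begin{theorem}\label{thm-2}
Let $V$ be a tensor module with nonzero central charge. Then $M_{\hp}(V)$ is
irreducible if and only if $V$ is irreducible.
\end{theorem}

When $M$ is a weight module and $d$ is diagonalizable on $S$, the ``if'' part is
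the main theorem of \cite{GKMOS} (Theorems 1.2 and 3.7 there). We make neither
assumption, so the mixed tensor modules of \cite{CF23} are included. We make no
claim about $\hl$-modules which are not tensor modules.

The proof in \cite{GKMOS} has three parts. The first is a lemma on Heisenberg
modules, proved by induction and by elimination in a linear system with operator
coefficients. The second is a case analysis which carries the lemma over to
tensor modules. The third is an induction on the height, taken from
\cite[Lemma 5.3]{BBFK} and also used in \cite{FK18} and \cite{CF23}. Here the
first two parts are replaced by passing to an irreducible quotient and applying
the density theorem (Lemma \ref{lem-key}). The third is replaced by reading off
one coefficient in a Poincar\'e--Birkhoff--Witt basis ordered by the absolute
value of the degree.

Several ingredients come from earlier work. Testing a vector with root vectors of
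large degree is the common strategy of \cite{BBFK}, \cite{FK18} and \cite{GKMOS},
and a single coefficient is followed, for a different order, in
\cite[Section 3.1]{BCFK}. The remark that a fixed element of $U(G)$ commutes with
all but finitely many of the resulting relations appears in the proof of
\cite[Lemma 3.4]{GKMOS}. The density theorem is a familiar tool for tensor
product modules; see for instance \cite[Section 4]{LL}. No irreducibility result
from these papers is used below.

\section{Loop realization and parabolic subalgebras}

\subsection{Loop realization}

We recall the standard description of $\hg$ from \cite[Chapters 7 and 8]{Kac}.
Let $\fs$ be a finite-dimensional simple Lie algebra over $\C$ with Killing form
$(\ ,\ )$ and Cartan subalgebra $\ft$. Let $\sigma$ be a diagram automorphism of
order $r\in\{1,2,3\}$, and for $n\in\Z$ let $\fs_n$ be its eigenspace with
eigenvalue $\exp(2\pi\sqrt{-1}\,n/r)$. Every affine Kac-Moody algebra has the form
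$$\hg=\bigoplus_{n\in\Z}\fs_nt^n\oplus\C c\oplus\C d,$$
where $c$ is central and
$$[xt^m,yt^n]=[x,y]t^{m+n}+m\delta_{m,-n}(x,y)c,\qquad [d,xt^n]=nxt^n.$$
The untwisted case is $r=1$. We grade $\hg$ by $\deg xt^n=n$ and
$\deg c=\deg d=0$. The normalization of $c$ and $d$ plays no role in what follows.

Put $\fh=\ft\cap\fs_0$, so that $H=\fh\oplus\C c\oplus\C d$. The centralizer of
$\fh$ in $\fs$ is $\ft$. The real root spaces of $\hg$ are one-dimensional and
are spanned by elements $xt^n$, where $x\in\fs_n$ has nonzero $\fh$-weight. The
Heisenberg subalgebra is
$$G=\C c\oplus\bigoplus_{n\neq0}(\ft\cap\fs_n)t^n.$$
Two homogeneous elements of $G$ commute unless their degrees add up to zero.

The Killing form is positive definite on the real span $\ft_\R$ of the coroots of
$\fs$. For an $\fh$-weight $\alpha$ of $\fs$, let $h_\alpha\in\fh\cap\ft_\R$ be
given by $(h_\alpha,h)=\alpha(h)$ for $h\in\fh$. The $\alpha$-weight space of
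$\fs_{-k}$ and the $(-\alpha)$-weight space of $\fs_k$ are dual under the form,
and for $x$ and $y$ in these two spaces we have $[x,y]=(x,y)h_\alpha$.

\subsection{Parabolic subalgebras}

Fix $h_0\in\fh$ such that $\operatorname{ad}h_0$ has integer eigenvalues. Write
$$\hg=\hu_-\oplus\hl\oplus\hu,\qquad \hp=\hl\oplus\hu,$$
where the three summands collect the negative, zero and positive eigenvalues.
These $\hp$ are the parabolic subalgebras of type II containing $G$, as described
in \cite[Section 3.2]{FK18} and \cite[Section 2.2]{GKMOS}. The subalgebra
attached there to a set $\omega$ of simple roots is obtained by taking $h_0$ on
which the simple roots in $\omega$ vanish and the other simple roots of the
underlying finite root system are positive.

Let $\fm$ be the centralizer of $h_0$ in $\fs$ and let $\fz$ be the center of
$\fm$. Then $h_0\in\fz\subset\ft$, and $\fm=[\fm,\fm]\oplus\fz$ is an orthogonal
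decomposition into $\sigma$-stable ideals. Since $[\fm,\fm]$ is spanned by its
vectors of nonzero $\fh$-weight and their brackets, the two subalgebras of $\hl$
defined in the Introduction are
$$\hl^0=H+\bigoplus_{n\in\Z}([\fm,\fm]\cap\fs_n)t^n,\qquad
G^\perp=\C c\oplus\bigoplus_{n\neq0}(\fz\cap\fs_n)t^n.$$

Let $x\mapsto\bar x$ be the orthogonal projection of $\fs$ onto $\fz$. It
commutes with $\sigma$, and it kills $[\fm,\fm]$ and all vectors of nonzero
$\fh$-weight. It preserves $\ft_\R$, because $\fz$ is cut out in $\ft$ by roots.
Define a linear map $\pi\colon\hg\to G^\perp$ by $\pi(xt^n)=\bar xt^n$ for
$n\ne0$ and $\pi=0$ in degree zero. Finally, let $X_{\hl}$ denote the component
of $X\in\hg$ in $\hl$. Note that $X_{\hl}-\pi(X)\in\hl^0$.

\section{Generalized Imaginary Verma modules}

\subsection{Tensor modules and induction}

Let $V=M\otimes S$ be a tensor module with central charge $a$. This means that
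$\hl^0\cap[\hg,\hg]$ acts on the first factor, $G^\perp$ acts on the second, and
$d$ acts as $d\otimes1+1\otimes d$. Thus, for $X\in\hg$ homogeneous of nonzero
degree,
\begin{equation}\label{eq-action}
X_{\hl}\ \text{ acts on $V$ as }\ (X_{\hl}-\pi(X))\otimes1+1\otimes\pi(X).
\end{equation}
By the Poincar\'e--Birkhoff--Witt theorem, $M_{\hp}(V)=U(\hu_-)\otimes V$ as a
vector space.

We will use one textbook fact. It combines Dixmier's version of Schur's lemma
\cite[Lemma 0.5.2]{Wal} with the Jacobson density theorem
\cite[Theorem 11.16]{Lam}.

\begin{theorem}\label{thm-density}
Let $A$ be a unital associative $\C$-algebra of countable dimension and $L$ an
irreducible $A$-module. Then $\operatorname{End}_AL=\C$, and every linear map
from a finite-dimensional subspace of $L$ to $L$ is given by the action of an
element of $A$.
\end{theorem}

\subsection{Invariants of generalized Imaginary Verma modules}

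The proof of Theorem \ref{thm-1} rests on two lemmas. The first one concerns only
the algebra $\hg$.

\begin{lemma}\label{lem-pair}
For every nonzero $f\in\hu_-$ there are root vectors $e_+,e_-\in\hu$, with both
$|\deg e_\pm|$ arbitrarily large, such that the commutator of $\pi[e_+,f]$ and
$\pi[e_-,f]$ is a nonzero multiple of $c$.
\end{lemma}

\begin{proof}
Let $yt^k$ be the component of $f$ of highest degree, and let $-\alpha$ be an
$\fh$-weight occurring in $y$. Then $\alpha(h_0)>0$. Choose $x\in\fs_{-k}$ of
weight $\alpha$ with $(x,y)=1$. The component of $[x,y]$ of weight zero is
$h_\alpha$, so
$$z:=\overline{[x,y]}=\overline{h_\alpha}\in\ft_\R.$$
As $h_0\in\fz$, we have $(z,h_0)=\alpha(h_0)\neq0$. Hence $z\ne0$ and $(z,z)>0$.

For any positive multiple $N$ of $r$ put $e_\pm=xt^{\pm N-k}\in\hu$. Then
$$\pi[e_\pm,f]=zt^{\pm N}+\text{terms of lower degree}.$$
In the commutator of these two elements of $G$, only the leading terms have
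degrees adding up to zero. So the commutator equals $N(z,z)c$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem-key}
Let $V=M\otimes S$ be a tensor module with central charge $a\neq0$. Let
$f_1,\dots,f_m\in\hu_-$ be linearly independent root vectors and let
$w_1,\dots,w_m\in V$. Suppose that
\begin{equation}\label{eq-rel}
\sum_{i=1}^m[e,f_i]_{\hl}\,w_i=0
\end{equation}
for all root vectors $e\in\hu$ with $|\deg e|$ sufficiently large. Then all $w_i$
are zero.
\end{lemma}

\begin{proof}
Assume the contrary. For $\mu\in M^*$ put $s_i^\mu=(\mu\otimes1)(w_i)\in S$, and
let $W$ be the span of the $s_i^\mu$ for all $i$ and $\mu$. Then $W$ is nonzero
and finite-dimensional, and $w_i\in M\otimes W$ for all $i$. Apply $\mu\otimes1$
to \eqref{eq-rel}. Operators on the first factor preserve $M\otimes W$, so
\eqref{eq-action} gives
\begin{equation}\label{eq-relS}
\sum_{i=1}^m\pi[e,f_i]\,s_i^\mu\in W
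\end{equation}
for all $\mu\in M^*$, once $|\deg e|$ is large.

Put $A=U(G^\perp)$. The $A$-module $AW\subset S$ is nonzero and finitely
generated, so it has an irreducible quotient $\phi\colon AW\to L$, and
$\phi(W)\ne0$. By Theorem \ref{thm-density} there are $u\in A$ and a nonzero
$s\in L$ with
$$u\,\phi(W)=\C s.$$
Since the $s_i^\mu$ span $W$, we can fix $\mu$ such that the scalars $b_i$
defined by $u\,\phi(s_i^\mu)=b_is$ are not all zero. Then $f=\sum_ib_if_i\neq0$.

The element $u$ is a polynomial in finitely many homogeneous elements of
$G^\perp$. Hence it commutes with every $\pi[e,f_i]$ when $|\deg e|$ is large.
For all such $e$, applying $u\phi$ to \eqref{eq-relS} gives
$$\pi[e,f]\,s\in\C s.$$
In particular, $s$ is a common eigenvector of the two elements $\pi[e_\pm,f]$ of
Lemma \ref{lem-pair}, and so their commutator kills $s$. But this commutator acts
on $L$ as a nonzero multiple of $a$, a contradiction.
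\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Choose a basis of $\hu_-$ consisting of root vectors, and order it so that
$|\deg|$ is nondecreasing. A \emph{monomial} will mean a product of basis vectors
in nondecreasing order. Every $v\in M_{\hp}(V)$ is uniquely a finite sum
$$v=\sum_FF\otimes v_F$$
over monomials $F$, with $v_F\in V$. We say that $F$ \emph{occurs} if $v_F\ne0$.

Suppose that $\hu v=0$ and $v\notin1\otimes V$. Let $p\geq1$ be the largest
length of an occurring monomial, and let $K$ bound $|\deg|$ on all factors of
occurring monomials. Delete one factor from an occurring monomial of length $p$
and call the result $F_0$. We compute the coefficient of $F_0$ in $ev$, where
$e\in\hu$ is any root vector with $|\deg e|>(p+1)K$.

Let $F=g_1\cdots g_q$ be an occurring monomial. Moving $e$ to the right by means
of $Xg=gX+[X,g]$, we get
$$e(F\otimes v_F)=\sum_{J\subset\{1,\dots,q\}}F^J\,e_J\,(1\otimes v_F).$$
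Here, for $J=\{j_1<\dots<j_k\}$, the monomial $F^J$ is $F$ with the factors
indexed by $J$ deleted, and $e_J=[\cdots[[e,g_{j_1}],g_{j_2}],\dots,g_{j_k}]$,
with $e_\emptyset=e$. Each nonzero $e_J$ is a root vector with $|\deg e_J|>K$, so
there are three possibilities.
\begin{itemize}
\item If $e_J\in\hu$, the term is zero.
\item If $e_J\in\hu_-$, then $e_J$ is a multiple of a basis vector which is
larger than every factor of $F$ and of $F_0$. So $F^Je_J$ is a multiple of a
monomial different from $F_0$.
\item If $e_J\in\hl$, then $J\neq\emptyset$ and the term is $F^J\otimes e_Jv_F$.
As $F_0$ has length $p-1$, the equality $F^J=F_0$ forces $q=p$ and $|J|=1$.
\end{itemize}

Let $F_1,\dots,F_m$ be the occurring monomials which become $F_0$ when one factor
is deleted. Let $f_i$ be that factor of $F_i$, and let $n_i\geq1$ be its
multiplicity in $F_i$. Then $m\geq1$, and the basis vectors $f_i$ are distinct,
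since $F_0$ and $f_i$ determine $F_i$. By the above, the coefficient of $F_0$ in
$ev=0$ is
$$\sum_{i=1}^m[e,f_i]_{\hl}\,(n_iv_{F_i})=0.$$
Lemma \ref{lem-key} now gives $v_{F_i}=0$ for all $i$, a contradiction.
\end{proof}

\subsection{Irreducibility of generalized Imaginary Verma modules}

We now deduce the main result.

\begin{proof}[Proof of Theorem \ref{thm-2}]
Grade $U(\hg)$ by the eigenvalues of $\operatorname{ad}h_0$ and place $V$ in
degree zero. The resulting grading of $M_{\hp}(V)=U(\hu_-)\otimes V$ is by
nonpositive integers, and $\hu$ raises it. So any given vector is killed by all
sufficiently long products of elements of $\hu$. Therefore every nonzero
submodule $Y$ of $M_{\hp}(V)$ contains a nonzero vector annihilated by $\hu$. By
Theorem \ref{thm-1} this vector lies in $1\otimes V$. If $V$ is irreducible, then
$Y$ contains $1\otimes V$, and $Y=M_{\hp}(V)$.

Conversely, a proper nonzero submodule $V'$ of $V$ gives the proper nonzero
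submodule $U(\hu_-)\otimes V'$ of $M_{\hp}(V)$.
\end{proof}

The case of generalized loop modules, \cite[Theorem 1.1]{GKMOS}, needs no
separate argument.

\begin{corollary}
Let $\hl=G+H$ and let $V$ be an irreducible $\hl$-module with nonzero central
charge. Then $M_{\hp}(V)$ is irreducible.
\end{corollary}

\begin{proof}
Here $\hl^0=H$ and $G^\perp=G$. The subalgebra $\fh$ is central in $\hl$, so it
acts on $V$ by scalars (Theorem \ref{thm-density}). Hence $V$ is a tensor module
with $\dim M=1$.
\end{proof}

Finally, we consider Levi factors which contain only a part of $G^\perp$, as in
\cite[Section 2.2 and Corollary 3.5]{GKMOS}. Let
$G^\perp=B_-\oplus G'\oplus B_+$, where $G'$ is a graded subalgebra containing
$c$, and $B_\pm$ are graded abelian subalgebras which commute with $G'$ and have
bases $x_i^\pm$ with $[x_i^+,x_j^-]=\delta_{ij}c$. The parabolic subalgebra
$\hp'=(\hl^0+G')\oplus B_+\oplus\hu$ has Levi factor $\hl^0+G'$ and radical
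$B_+\oplus\hu$. Tensor modules over this Levi factor are defined as before, with
$G'$ in place of $G^\perp$.

\begin{corollary}
If $V=M\otimes S$ is an irreducible tensor module over $\hl^0+G'$ with central
charge $a\neq0$, then $M_{\hp'}(V)$ is irreducible.
\end{corollary}

\begin{proof}
Inducing $V$ from $\hp'$ to $\hp$ gives
$\widetilde V=U(B_-)\otimes V\simeq M\otimes(U(B_-)\otimes S)$, which is a tensor
$\hl$-module annihilated by $\hu$. The element $x_i^+$ acts on it as
$a\,\partial/\partial x_i^-$. So every nonzero submodule of $\widetilde V$ meets
$1\otimes V$, and $\widetilde V$ is irreducible. Now apply Theorem \ref{thm-2} to
$M_{\hp'}(V)\simeq M_{\hp}(\widetilde V)$.
\end{proof}

\begin{thebibliography}{GKMOS}

\bibitem[BBFK]{BBFK}
V. Bekkert, G. Benkart, V. Futorny, I. Kashuba,
\emph{New irreducible modules for Heisenberg and affine Lie algebras},
J. Algebra \textbf{373} (2013), 284--298.

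\bibitem[BCFK]{BCFK}
L. Bezerra, L. Calixto, V. Futorny, I. Kashuba,
\emph{Representations of affine Lie superalgebras and their quantization in type $A$},
arXiv:2202.04401.

\bibitem[CF23]{CF23}
M. C. Cardoso, V. Futorny,
\emph{Affine Lie algebra representations induced from Whittaker modules},
Proc. Amer. Math. Soc. \textbf{151} (2023), 1041--1053.

\bibitem[Fut94]{Fut94}
V. Futorny,
\emph{Imaginary Verma modules for affine Lie algebras},
Canad. Math. Bull. \textbf{37} (1994), 213--218.

\bibitem[Fut97]{Fut97}
V. Futorny,
\emph{Representations of affine Lie algebras},
Queen's Papers in Pure and Applied Mathematics 106, Kingston, 1997.

\bibitem[FK09]{FK09}
V. Futorny, I. Kashuba,
\emph{Induced modules for affine Lie algebras},
SIGMA \textbf{5} (2009), 026, 14 pages.

\bibitem[FK18]{FK18}
V. Futorny, I. Kashuba,
\emph{Structure of parabolically induced modules for affine Kac-Moody algebras},
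J. Algebra \textbf{500} (2018), 362--374; numbering as in arXiv:1610.07082.

\bibitem[GKMOS]{GKMOS}
M. Guerrini, I. Kashuba, O. Morales, A. de Oliveira, F. J. Santos,
\emph{Generalized Imaginary Verma and Wakimoto modules},
arXiv:2201.07617.

\bibitem[JK85]{JK85}
H. P. Jakobsen, V. G. Kac,
\emph{A new class of unitarizable highest weight representations of
infinite-dimensional Lie algebras},
Lecture Notes in Physics 226, Springer, 1985, 1--20.

\bibitem[Kac]{Kac}
V. G. Kac,
\emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[Lam]{Lam}
T. Y. Lam,
\emph{A first course in noncommutative rings}, 2nd ed.,
Graduate Texts in Mathematics 131, Springer, 2001.

\bibitem[LL]{LL}
G. Liu, M. Li,
\emph{Category $\mathcal O$ for the Lie algebra of vector fields on the line},
arXiv:2208.03893.

\bibitem[Wal]{Wal}
N. R. Wallach,
\emph{Real reductive groups I},
Academic Press, 1988.

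\end{thebibliography}

\end{document}
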